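\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\RP{\mathbb{RP}}
\newcommand\del{\partial}
\newcommand\ep{\varepsilon}
\newcommand\Lift{\mathcal{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\Ktop{K^{\mathrm{top}}}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\SHomeo{SHomeo}
\DeclareMathOperator\Isom{Isom}
\DeclareMathOperator\Emb{Emb}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Fr{Fr}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Push{Push}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\supp{supp}
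\DeclareMathOperator\id{id}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{question}[definition]{Question}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{mainTheorem}{Theorem}
\renewcommand\themainTheorem{\Alph{mainTheorem}}
\newtheorem{mainCorollary}[mainTheorem]{Corollary}
\numberwithin{equation}{section}

\title{Higher Birman--Hilden theory for 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lucas proved that the lifting map on mapping class groups has infinite kernel for most regular branched covers of $3$-manifolds whose branch set has reducible complement, and asked what happens on higher homotopy groups.
We show that if the complement has at least three prime factors, or has an $S^1\times S^2$ factor, then the kernel is infinite in every degree and has infinite rank in every positive degree. The cover need not be regular.
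For smooth group actions we also treat all the remaining complements.
This decides whether $\pi_k(\Diff_G(M))\to\pi_k(\Diff(M))$ is injective for every $k\geq 1$ and every non-free, orientation-preserving action of a finite group $G$ on a closed $3$-manifold $M$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating questions and main results}
Let $p:M\to N$ be a finite branched cover of closed connected oriented $3$-manifolds. We assume throughout that the branch set $C\subseteq N$ is nonempty, and we write $N^\circ$ for its exterior.
A finite-index subgroup of the mapping class group $\Mod(N,C)$ lifts to $M$. This defines the \emph{lifting map} $\Lift_p$, whose values are mapping classes of $M$ modulo deck transformations.

For a regular cover whose total space is a hyperbolic surface, the analogous map is injective by Birman--Hilden \cite{BH} and Maclachlan--Harvey \cite{MH}. Margalit--Winarski \cite[Ques~11.4]{MW} asked about dimension $3$.
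Lucas \cite[Thm~A]{L1} proved that for regular $p$, the group $\Ker(\Lift_p)$ is infinite in two situations:
\begin{enumerate}[label=(\roman*)]
\item $N^\circ$ has three or more prime factors;
\item $N^\circ$ has two prime factors, one of which has boundary and does not Seifert fiber over the disk.
\end{enumerate}
In \cite{L2} he showed that in case (i), under a homological assumption on the fixed sets, the kernel is not finitely generated, and he extended this to higher dimensions.

These theorems concern the path components of two topological groups. The higher homotopy groups were left open.

\begin{question}[{\cite[Ques~1.3]{L1}, \cite[Prob~1.2]{L2}}]\label{ques:higher}
Let a finite group $G$ act on $M$, and let $k\geq 1$. Does the inclusion of the $G$-equivariant homeomorphisms, or diffeomorphisms, into the group of all of them induce an injection on $\pi_k$?
\end{question}

Let $\SHomeo_p(M)$ be the group of \emph{symmetric} homeomorphisms, meaning those that permute the fibers of $p$. When $p$ is the quotient map of a finite group $G\leq\Diff^+(M)$, we call $p$ \emph{smooth and regular}, and we write $\Diff_G(M)$ for the centralizer of $G$. For $k\geq 1$, the \emph{higher lifting kernels} are
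\begin{align*}
\Ktop_k&=\Ker\big(\pi_k(\SHomeo_p(M))\to\pi_k(\Homeo(M))\big),\\
K_k&=\Ker\big(\pi_k(\Diff_G(M))\to\pi_k(\Diff(M))\big).
\end{align*}
For regular $p$, the symmetric and the equivariant homeomorphisms have the same identity component. So these are the kernels in Question \ref{ques:higher}.

Our first theorem extends case (i) of Lucas's theorem to all degrees. It also weakens the hypothesis on $N^\circ$ and removes regularity.

\begin{mainTheorem}\label{thm:A}
Let $p:M\to N$ be a finite branched cover, not necessarily regular. Suppose that $N^\circ$ has at least three prime factors, or that one of its prime factors is $S^1\times S^2$. Then $\Ker(\Lift_p)$ is infinite, and for every $k\geq 1$ the group $\Ktop_k$ contains a subgroup isomorphic to
\[
\pi_{k+1}\Big(\bigvee_{j=1}^\infty S^2\Big).
\]
In particular, $\Ktop_k$ has infinite rank for every $k\geq1$. If $p$ is smooth and regular, the same holds for $K_k$.
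\end{mainTheorem}

If the hypothesis fails, then $N^\circ$ is irreducible or is a connected sum of two irreducible manifolds. The next two theorems settle these cases. Call a summand of $N^\circ$ \emph{hyperelliptic} if the corresponding side of the reducing sphere is a ball in $N$ that meets $C$ in one unknotted circle, of branching order $2$.

\begin{mainTheorem}\label{thm:B}
Let $p$ be smooth and regular, and suppose $N^\circ=W_1\#W_2$, where each $W_i$ is irreducible and is not $S^3$. Let $u\in\{0,1,2\}$ be the number of hyperelliptic summands. Then $K_1\cong\Z^u$, and for $k\geq 2$,
\[
K_k\cong\begin{cases}\pi_{k+1}(S^3)&\text{if $u\geq1$ and neither summand is $\RP^3$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{mainTheorem}

\begin{mainTheorem}\label{thm:C}
Let $p$ be smooth and regular, and suppose $N^\circ$ is irreducible. Then $K_k=0$ for $k\geq 2$, and $K_1$ is free abelian of rank at most $2$. Moreover, $K_1\neq0$ if and only if some circle subgroup of $\Diff_G(M)$ lies in a compact connected semisimple Lie subgroup of $\Diff(M)$.

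In particular, $K_1=0$ unless $N^\circ$ is Seifert fibered and $M$ is $S^1\times S^2$, $\RP^3\#\RP^3$, or the quotient of $S^3$ by a finite group of unit quaternions.
\end{mainTheorem}

Together, the three theorems answer the smooth form of Question \ref{ques:higher} for all non-free orientation-preserving actions on closed $3$-manifolds. The groups $\pi_{k+1}(S^3)$ are finitely generated, and they are nonzero for all $k\geq2$ \cite{IMW}. So we can read off the following.

\begin{mainCorollary}\label{cor:D}
Let $p$ be smooth and regular.
\begin{enumerate}[label=(\roman*)]
\item For each $k\geq1$, the group $K_k$ fails to be finitely generated if and only if $N^\circ$ satisfies the hypothesis of Theorem \ref{thm:A}.
\item If $K_1=0$, then $K_k=0$ for all $k\geq1$.
\item The groups $K_k$ with $k\geq2$ are either all zero or all nonzero.
\end{enumerate}
\end{mainCorollary}

Thus the hypothesis of Theorem \ref{thm:A} is optimal, and case (ii) of Lucas's theorem does not extend to positive degrees. For instance, for the double cover of $S^3$ branched over the split union of two figure-eight knots, $\Ker(\Lift_p)$ is infinite but $K_k=0$ for all $k\geq1$.

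For the double cover of $S^3$ branched over the $n$-component unlink, which is the main example in \cite{L1}, every $K_k$ has infinite rank when $n\geq3$. When $n=2$, we get $K_1\cong\Z^2$ and $K_k\cong\pi_{k+1}(S^3)$ for $k\geq2$.

\subsection{Application: bundles over spheres}
As Lucas points out, an element of $K_k$ gives an $M$-bundle over $S^{k+1}$ that has a fiberwise $G$-action and becomes trivial when the action is forgotten.

\begin{mainCorollary}\label{cor:E}
Let $p$ be smooth and regular and satisfy the hypothesis of Theorem \ref{thm:A}. For every $k\geq1$, the product bundle $S^{k+1}\times M$ has infinitely many fiberwise $G$-actions which are conjugate to the given action on each fiber, but are pairwise non-isomorphic as bundles with $G$-action.
\end{mainCorollary}

\subsection{Key idea: linking in the universal cover}
A compact family of maps homotopic to the identity lifts to maps of the universal cover that move points a bounded distance. Take two lines in the universal cover that diverge from each other. A $k$-parameter family drags the first line across the second, and the Pontryagin--Thom construction records the result in $\pi_{k+1}(S^2)$.
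We use this \emph{linking class} on the universal cover of $N^\circ$ to produce nonzero elements of the kernel. We use it on the universal cover of $M$ to show that other elements are not in the kernel.

\subsection{Proof idea of Theorem \ref{thm:A}}
Lucas's elements of $\Ker(\Lift_p)$ slide a reducing sphere along a power of a meridian of $C$. If $h$ is such a slide and $x$ is any class in $\pi_k(\Homeo(N,C))$, then $hxh^{-1}-x$ lifts to zero, because the lift of $h$ is isotopic to the identity. So it is enough to find many classes that $h$ moves.
We get them by pushing one reducing sphere over Whitehead products of the translates of another.
The families with $k=1$ are closely related to the isotopies that McCullough \cite{Mc} and Kalliongis--McCullough \cite{KM} used to show that $\pi_1(\Diff)$ is not finitely generated for $3$-manifolds with many prime factors.

\subsection{Proof idea of Theorems \ref{thm:B} and \ref{thm:C}}
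For two irreducible summands, a theorem of Hatcher reduces the problem to families supported in one summand. The generalized Smale conjecture then gives explicit models for these families.
The linking class detects their lifts unless a summand is covered by copies of $S^2\times I$, which is the source of the hyperelliptic exception.
For irreducible $N^\circ$, every class comes from a circle action, and we determine which circle actions have finite order in $\pi_1(\Diff(M))$.

\subsection{The remaining cases}
Theorems \ref{thm:B} and \ref{thm:C} are proved for diffeomorphisms only, since we do not compare equivariant diffeomorphisms with equivariant homeomorphisms near the branch set. We do not treat free actions.

\subsection{Outline}
Section \ref{sec:prelim} collects the results we need on diffeomorphism groups, and Section \ref{sec:linking} defines the linking class. Section \ref{sec:A} proves Theorem \ref{thm:A} and Corollary \ref{cor:E}. Sections \ref{sec:B} and \ref{sec:C} prove Theorems \ref{thm:B} and \ref{thm:C}.

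\section{Preliminaries}\label{sec:prelim}

Diffeomorphisms preserve orientation, and homotopy groups of mapping spaces are based at the identity. We write $\Diff_\del$ for diffeomorphisms that are the identity near the boundary, and $\Diff_0$ for the identity component. We use the geometrization theorem freely.

\subsection{The branch set}
A \emph{finite branched cover} means either the quotient map of a finite group $G\leq\Diff^+(M)$, or more generally a map that is simplicial, nondegenerate and orientation-preserving on each $3$-simplex for some triangulations.
Its branch set $C$ is a graph with no vertices of valence $0$ or $1$, so $\del N^\circ$ contains no spheres. Put $M^\circ=p^{-1}(N^\circ)$ and $V=M-\Int(M^\circ)$.
A \emph{branch meridian} is a curve in $\del N^\circ$ that encircles an edge of $C$. It has nontrivial monodromy, and every closed lift of one of its powers is null-homotopic in $V$.

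Now suppose $p$ is smooth and regular. Each component of $C$ is then a circle or a trivalent graph, and the stabilizers over the vertices are noncyclic \cite[\S2]{L1}. Over a circle component, $V$ consists of solid tori $S^1\times D^2$, and the stabilizer of each acts through its group of rotations $S^1\times S^1$. The other components of $C$ contribute boundary surfaces of genus at least $2$.

\subsection{Passing to the exterior}
Let $\mathcal D\leq\Diff_G(M)$ be the subgroup of diffeomorphisms that rotate each of the solid tori above and fix the other components of $V$ pointwise.

\begin{lemma}\label{lem:exterior}
For $k\geq1$, the inclusion $\mathcal D\to\Diff_G(M)$ is an isomorphism on $\pi_k$. The natural map $\mathcal D\to\Diff(N^\circ)$ identifies $\pi_k(\Diff_G(M))$ with $\pi_k(\Diff(N^\circ))$ for $k\geq2$, and with a finite-index subgroup of it for $k=1$.
\end{lemma}

\begin{proof}
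Let $m$ be the number of circle components of $C$. Restriction to $V$ gives a fibration $\mathcal D\to T^{2m}$. By equivariant isotopy extension (see \cite[\S3.5]{HKMR}), it also gives a fibration $\Diff_G(M)\to\Emb_G(V,M)$ with the same fiber. For the first statement, it suffices to show that $T^{2m}$ is weakly equivalent to the component of the inclusion in $\Emb_G(V,M)$.

An embedding in this component preserves $p^{-1}(C)$. By uniqueness of equivariant tubular neighborhoods, we may replace it by its derivative along that graph.
A circle of $C$ contributes the equivariant automorphisms of a normal bundle, and their identity component retracts to the rotation torus.
A vertex contributes the centralizer in $\GL_3(\R)$ of a noncyclic finite rotation group, which is a product of copies of $\R^\times$.
An edge, relative to its ends, contributes $\Diff_\del(I)\times\Omega\SO(2)$ up to homotopy.
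The last two kinds of space have contractible components, which proves the first statement.

By Earle--Eells \cite{EE}, the identity component of $\Diff_G(\del M^\circ)$ also retracts to $T^{2m}$. The same comparison of fibrations shows that $\mathcal D\to\Diff_G(M^\circ)$ is an isomorphism on $\pi_k$ for $k\geq1$. Finally, $\Diff_G(M^\circ)$ is a finite cover of a union of components of $\Diff(N^\circ)$.
\end{proof}

The comparison with the boundary applies equally to the diffeomorphisms of a summand of $N^\circ$ that fix a ball. So we may always assume that a based family of such diffeomorphisms acts near the boundary by rotations on the tori and by the identity elsewhere. Such a family extends over the branch set and lifts to $M$.

\subsection{Diffeomorphism groups of 3-manifolds}
We use the following known results. Part (a) is due to Hatcher and Ivanov \cite{H76,H83,Iv}, with the torus action supplied by Waldhausen \cite{W67}. Parts (b) and (c) are forms of the generalized Smale conjecture \cite{H76,H83,Iv,Ga,MS,HKMR,BK1,BK2}. Part (d) is due to Hatcher \cite{H81}; see also the end of \cite[\S3]{BBS}. Part (e) is in the appendix of \cite{H83}.

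\begin{proposition}\label{prop:known}
Let $W$, $W_1$, $W_2$ be compact connected oriented irreducible $3$-manifolds with no boundary spheres.
\begin{enumerate}[label=(\alph*)]
\item If $\del W\neq\varnothing$, then $\Diff_0(W)$ is homotopy equivalent to a torus subgroup of dimension at most $2$. For a solid torus, this is the group of rotations. Otherwise, evaluation at a point is injective on $\pi_1(\Diff(W))$.
\item If $W$ is closed and aspherical, then $\pi_k(\Diff(W))=0$ for $k\geq2$, and evaluation at a point is injective on $\pi_1(\Diff(W))$.
\item If $W$ is a spherical space form, then $\Isom_0(W)\to\Diff_0(W)$ is a homotopy equivalence.
\item If neither $W_i$ is $S^3$, then the inclusion of the setwise stabilizer of the connected sum sphere into $\Diff(W_1\#W_2)$ is a homotopy equivalence.
\item $\Diff_\del(S^2\times I)\simeq\Omega\SO(3)$.
\end{enumerate}
\end{proposition}

\section{The linking class}\label{sec:linking}

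In this section we define our invariant and compute it for families that push a ball.

\subsection{The definition}
Let $Y$ be a compact connected $3$-manifold, and give its universal cover $\widetilde Y$ a metric lifted from $Y$. Let $\cE(Y)$ be the space of self-maps of $\widetilde Y$ that commute with the deck group. It covers a union of components of $\Map(Y,Y)$, with fiber the center of $\pi_1(Y)$. Hence $\pi_k(\cE(Y))\to\pi_k(\Map(Y,Y))$ is injective for $k\geq1$. It is bijective if that center is trivial.

\begin{definition}
A \emph{test pair} consists of a map $\phi:\widetilde Y\to Z$ to a simply connected pointed space and a path $c:\R\to\widetilde Y-\supp(\phi)$, such that the distance from $c(t)$ to $\supp(\phi)$ tends to infinity as $|t|\to\infty$. Here $\supp(\phi)$ is the closure of $\phi^{-1}(Z-\{*\})$.
The \emph{linking class} of a family $f:(I^k,\del I^k)\to(\cE(Y),\id)$ is
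\[
\lk_{\phi,c}(f)=\big[(s,t)\mapsto\phi(f_s(c(t)))\big]\in\pi_{k+1}(Z).
\]
\end{definition}

\begin{lemma}\label{lem:lk}
For $k\geq1$, the linking class is a well-defined homomorphism $\pi_k(\cE(Y))\to\pi_{k+1}(Z)$. In particular, it vanishes on the lift of a family that is trivial in $\pi_k(\Map(Y,Y))$.
\end{lemma}

\begin{proof}
Since $Y$ is compact, the maps in a compact subset of $\cE(Y)$ move points a uniformly bounded distance. So $\phi(f_s(c(t)))=*$ for all $s$ once $|t|$ is large. The same equality holds for $s\in\del I^k$, because $c$ misses the support. This reasoning also applies to a homotopy of families. Concatenation in the first coordinate of $s$ gives additivity.
\end{proof}

Our maps $\phi$ will be collapse maps. Let $\ell$ be a properly embedded line, ray or arc, with a thin framed tubular neighborhood $\ell\times D^2$. Then $\phi_\ell$ projects this tube to $D^2/\del D^2=S^2$ and is constant elsewhere. It has degree $\pm1$ on a sphere that crosses $\ell$ once. Finitely many disjoint tubes give a map to a wedge of $2$-spheres in the same way.

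\subsection{Pushing a ball}
Let $D$ be a ball in a $3$-manifold $X$. Let $h_{s,r}$, for $(s,r)\in I^k\times I$, be diffeomorphisms of $X$ that equal the identity when $r=0$ or $s\in\del I^k$, and suppose each $h_{s,1}$ fixes $D$ pointwise. The center of $D$ then traces out a class $a\in\pi_{k+1}(X)$.

\begin{lemma}\label{lem:push}
Suppose $\phi:X\to Z$ sends $D$ to the base point. Let $c:I\to X$ be a path with one end on $\del D$ such that $\phi\circ c=*$. Suppose its other end $q$ satisfies $\phi(h_{s,r}(q))=*$ for all $(s,r)$. Then the map $(s,t)\mapsto\phi(h_{s,1}(c(t)))$ represents $\pm\phi_*(a)$. The sign depends only on $k$ and the direction of $c$.
\end{lemma}

\begin{proof}
The map $(s,r,t)\mapsto\phi(h_{s,r}(c(t)))$ is constant on all but two faces of the cube $I^{k+2}$. The face $r=1$ is the map in the statement. The other face is $\phi$ applied to the trace of a point of $\del D$. Moving this point to the center of $D$ shows that this face represents $\phi_*(a)$.
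\end{proof}

\section{Constructing elements in the higher lifting kernels}\label{sec:A}

In this section $p$ satisfies the hypothesis of Theorem \ref{thm:A}, and we write $Q=N^\circ$. We construct families of diffeomorphisms of $Q$, show that they are homotopically nontrivial, and then pick out those whose lifts are trivial.

\subsection{Families of slides}
Let $\mu$ be a branch meridian, and let $W$ be the prime factor of $Q$ whose boundary contains it. Then $W$ is irreducible with infinite fundamental group $\Lambda$. So $W$ is aspherical and $\Lambda$ is torsion-free. Since $\mu$ has nontrivial monodromy, it has infinite order in $\Lambda$.

Choose disjoint balls $D,D'\subseteq\Int(W)$ with boundaries $S,S'$, and put
\[
P=W-\Int(D\cup D'),\qquad X=W-\Int(D')=P\cup D.
\]
By hypothesis, $Q$ is obtained from $P$ in one of two ways. Either we attach a non-simply-connected manifold along each of $S$ and $S'$, or we join $S$ to $S'$ by a copy of $S^2\times I$.

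The universal cover $\widetilde X$ is the contractible manifold $\widetilde W$ with a $\Lambda$-orbit of balls removed. It is simply connected, and its reduced homology is freely generated by the spheres $\lambda S'$ for $\lambda\in\Lambda$. Thus
\begin{equation}\label{eq:wedge}
\widetilde X\simeq\bigvee_{\lambda\in\Lambda}S^2,
\end{equation}
and up to homotopy, $\Lambda$ acts by permuting the summands.

A framing of $X$, together with the restriction fibration $\Diff_\del(X)\to\Emb(D,\Int X)$, gives a map
\[
X\to\Fr(X)\simeq\Emb(D,\Int X)\to B\Diff_\del(P).
\]
It induces homomorphisms $\Push:\pi_{k+1}(X)\to\pi_k(\Diff_\del(P))$ for all $k\geq0$. For $k=0$, the values are the slide homeomorphisms used in \cite[\S4]{L1}. The fundamental group of a classifying space acts on its higher homotopy groups by conjugation, so
\begin{equation}\label{eq:conj}
\Push(\lambda\cdot a)=\Push(\lambda)\Push(a)\Push(\lambda)^{-1}
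\end{equation}
for $\lambda\in\Lambda$ and $a\in\pi_{k+1}(X)$. We extend diffeomorphisms of $P$ by the identity to $Q$ and to $N$.

\begin{proposition}\label{prop:inject}
For $k\geq1$, the map $\Push:\pi_{k+1}(X)\to\pi_k(\Map(Q,Q))$ is injective.
\end{proposition}

\begin{proof}
Fix a component $\widetilde P\subseteq\widetilde Q$ of the preimage of $P$. It is the universal cover of $P$, and we denote its boundary spheres by $\lambda S$ and $\lambda S'$. Each of them separates $\widetilde Q$. Call the side not containing $\widetilde P$ the \emph{region behind} that sphere. These regions are pairwise disjoint. Each is noncompact, because it contains another lift of $P$.

Let $a\neq0$. By compactness, $a$ comes from the subwedge of \eqref{eq:wedge} indexed by some finite set $A\subseteq\Lambda$. Choose disjoint proper rays $\ell_\lambda$ for $\lambda\in A$ as follows. The ray $\ell_\lambda$ starts at a point of $\widetilde P$ over $\del W$, runs through $\widetilde P$ to $\lambda S'$, and then goes to infinity in the region behind $\lambda S'$. Let $\phi:\widetilde Q\to\bigvee_A S^2$ be the collapse map.

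Let $c$ be a proper line, disjoint from the tubes, which comes from infinity behind $S$, crosses $S$ once, and goes to infinity in $\widetilde P$. The support of $\phi$ lies in a compact set together with finitely many regions that $c$ never enters, and each of these regions has compact frontier. Hence $(\phi,c)$ is a test pair.

The restriction $\phi|_{\widetilde P}$ extends by a constant over the balls $\lambda D$, giving a compactly supported map $\phi_X:\widetilde X\to\bigvee_AS^2$. We frame the tubes so that $\phi_X$ has degree $1$ from $\lambda S'$ to the $\lambda$th summand for each $\lambda\in A$. All its other degrees are zero. So $\phi_X$ is homotopic to the projection of \eqref{eq:wedge} onto the subwedge, and $(\phi_X)_*(a)\neq0$.

Represent $\Push(a)$ by $h_{s,1}|_P$, where the isotopies $h_{s,r}$ of $X$ move $D$ along $a$. The lift of this family to $\widetilde Q$ preserves the region behind $S$, on which $\phi$ is constant. So only the part of $c$ in $\widetilde P$ contributes to the linking class. The lifts of $h_{s,r}$ to $\widetilde X$ move points a bounded distance, so Lemma \ref{lem:push} applies to a long enough segment of $c$. It gives
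\begin{equation}\label{eq:detect}
\lk_{\phi,c}(\Push(a))=\pm(\phi_X)_*(a)\neq0.
\end{equation}
Lemma \ref{lem:lk} completes the proof.
\end{proof}

\subsection{Lifting a slide}
Let $n$ be the degree of $p$, and put $\nu=\mu^{2\cdot n!}\in\Lambda$. The next lemma is a form of the basic observation in \cite[\S4.2]{L1}, with a proof that does not need regularity.

\begin{lemma}\label{lem:slide}
The slide $\Push(\nu)$ has a representative $h$ with a lift $\widetilde h$ that is isotopic to $\id_M$. If $p$ is smooth and regular, then $\widetilde h\in\Diff_G(M)$ and the isotopy is smooth.
\end{lemma}

\begin{proof}
Represent $\mu^{n!}$ by an embedded loop in $X$ based in $D$. Represent $\Push(\mu^{n!})$ by a slide $h_0$ supported near the union of $S$ and this loop. All $n$ lifts of the loop are closed. So $h_0$ has a lift $\widetilde h_0$ which is a product of $n$ slides with disjoint supports, one for each sphere over $S$. In the regular case $G$ permutes these slides, so $\widetilde h_0$ commutes with $G$.

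Let $M_P$ be the union of $p^{-1}(P)$ with the adjacent components of $V$. Each lifted loop is freely homotopic in $p^{-1}(P)$ to a closed lift of a power of the branch meridian, so it is null-homotopic in $M_P$. The slide of a boundary sphere along a null-homotopic loop comes from $\pi_1(\SO(3))=\Z/2\Z$ in the frame bundle. It therefore has order at most $2$ in $\pi_0(\Diff_\del(M_P))$. The $n$ slides commute, so we may take $h=h_0^2$ and $\widetilde h=\widetilde h_0^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Let $k\geq1$. A based family in $\Diff_\del(P)$ lifts uniquely to a based family of symmetric homeomorphisms of $M$ supported in $p^{-1}(P)$. Write $\widetilde{\Push}(a)\in\pi_k(\SHomeo_p(M))$ for the lift of $\Push(a)$.

A symmetric homeomorphism descends to a homeomorphism of $N-C$, and $N-C$ deformation retracts to $Q$. This gives maps
\[
\SHomeo_p(M)\to\Homeo(N,C)\to\Map(Q,Q)
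\]
taking $\widetilde{\Push}(a)$ to $\Push(a)$. By Proposition \ref{prop:inject}, $\widetilde{\Push}$ is injective. By \eqref{eq:conj},
\[
\widetilde{\Push}(\nu a-a)=\widetilde h\,\widetilde{\Push}(a)\,\widetilde h^{-1}-\widetilde{\Push}(a).
\]
By Lemma \ref{lem:slide}, this class is zero in $\pi_k(\Homeo(M))$. Therefore $\Ktop_k$ contains a copy of $(\nu-1)\pi_{k+1}(X)$.

Let $A=\{\nu^{2j}:j\geq1\}$. Since $\nu$ has infinite order, $A$ is infinite and disjoint from $\nu A$. If $a$ comes from the subwedge indexed by $A$, then projection to that subwedge sends $\nu a-a$ to $-a$. So $\nu-1$ is injective on $\pi_{k+1}(\bigvee_AS^2)$, and we obtain the required subgroup.

By Hilton's theorem \cite{Hi}, $\pi_{k+1}(S^2\vee S^2)$ has a summand $\pi_{k+1}(S^{k+1})=\Z$. Dividing $A$ into pairs shows that our subgroup has infinite rank. If $p$ is smooth and regular, all these families lie in $\Diff_G(M)$ and all the isotopies are smooth, so the same argument applies to $K_k$.

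Finally, let $a=[S']\in\pi_2(X)$. For $j\neq0$ we have $\nu^ja\neq a$. By \eqref{eq:conj} and Proposition \ref{prop:inject}, conjugation by $h^j$ acts nontrivially on $\pi_1(\Homeo(N,C))$. Hence $h$ has infinite order in $\Mod(N,C)$, and it lies in $\Ker(\Lift_p)$ by Lemma \ref{lem:slide}. \qed

\subsection{Proof of Corollary \ref{cor:E}}
Isomorphism classes of bundles over $S^{k+1}$ with structure group $\Diff_G(M)$ are the orbits of $\pi_0(\Diff_G(M))$ on $\pi_k(\Diff_G(M))$. Those in $K_k$ are trivial as $M$-bundles.

Choose $x=\widetilde{\Push}(\nu a-a)\in K_k$ of infinite order. The group $\pi_1(Q)$ is a nontrivial free product, so it has trivial center. Linking classes in $\widetilde Q$ are therefore defined on all of $\pi_k(\Diff_G(M))$. By \eqref{eq:detect}, one of them sends $x$ to an element of infinite order in the finitely generated group $\pi_{k+1}(\bigvee_{A'}S^2)$, where $A'$ is finite.

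It follows that the ideal $\{\psi(x):\psi\in\operatorname{Hom}(\pi_k(\Diff_G(M)),\Z)\}$ is nonzero. This ideal depends only on the orbit of $x$, and replacing $x$ by $jx$ multiplies it by $j$. So $x,2x,3x,\ldots$ lie in distinct orbits. \qed

\section{The case of two irreducible summands}\label{sec:B}

In this section we prove Theorem \ref{thm:B}. Write $Q=N^\circ=W_1\#W_2$, numbered so that $\del W_1\neq\varnothing$. The sum is formed by removing balls $D_i\subseteq W_i$ and identifying their boundaries to a sphere $S$. We first describe $\pi_k(\Diff(Q))$, and then compute linking classes in $\widetilde M$.

\subsection{Families supported in one summand}
Let $\cF_i\leq\Diff(W_i)$ be the subgroup fixing $D_i$ pointwise, and let $\cH_i$ be the subgroup acting on $D_i$ by rotations. The group $\cH_i$ is homotopy equivalent to the stabilizer of the center of $D_i$. Let $X_i$ be the universal cover of $B\cF_i$. For $k\geq1$, put
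\[
\cP_i=\pi_k(\cF_i)=\pi_{k+1}(X_i).
\]
The fibration $\cF_i\to\cH_i\to\SO(3)$ has a boundary map
\[
\tau_i:\pi_{k+1}(\SO(3))\to\cP_i.
\]
We call its values \emph{twists}. The twist $\tau_i(\alpha)$ is supported in a collar $S\times I$, where it has the form $(x,t)\mapsto(\alpha(s,t)x,t)$.

If $W_i$ is closed with finite fundamental group, write $W_i=\Gamma\backslash S^3$ with $\Gamma\leq\SO(4)$. View $S^3$ as the unit quaternions, and let $(a,b)\in S^3\times S^3$ act by $x\mapsto axb^{-1}$. Let $Z_+\times Z_-$ be the identity component of the centralizer of the preimage of $\Gamma$ in $S^3\times S^3$. Each $Z_\pm$ is $S^3$, a circle, or trivial. Accordingly, $F_\pm=Z_\pm\backslash S^3$ is a point, $S^2$, or $S^3$.

\begin{lemma}\label{lem:models}
Each summand $W_i$ falls into one of the following cases.
\begin{enumerate}[label=(\Roman*)]
\item $W_i$ is aspherical and is not a solid torus. Then $\cH_i$ has contractible components, and $\tau_i$ is an isomorphism.
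\item $W_i$ is a solid torus. Then the identity component of $\cH_i$ is equivalent to $\SO(2)$. We have $X_i\simeq\SO(2)\backslash\SO(3)=S^2$, and $\tau_i$ is induced by the quotient map.
\item $W_i=\Gamma\backslash S^3$. Then $X_i\simeq F_+\times F_-$, and $\tau_i$ is induced by the diagonal map $S^3\to F_+\times F_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements about $\cH_i$ follow from Proposition \ref{prop:known}(a),(b) and the evaluation fibration $\Diff(W_i)\to\Int(W_i)$. This gives (I).

In the other two cases, $\Diff_0(W_i)$ is equivalent to a compact group $L$ of isometries. The bundle $(\Fr(W_i)\times W_i)/L$ over $L\backslash\Fr(W_i)$ has a framed section, so it is classified by a map to $B\cF_i$. Compare the fibration sequences
\[
\Fr(W_i)\to L\backslash\Fr(W_i)\to BL\qquad\text{and}\qquad\Fr(W_i)\to B\cF_i\to B\Diff(W_i).
\]
They show that $X_i$ is equivalent to the universal cover of $L\backslash\Fr(W_i)$, and that $\tau_i$ is induced by the inclusion of the frames at one point.

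In case (II) we retract to the frames over the core circle, and the quotient by the rotation torus is $\SO(2)\backslash\SO(3)$. In case (III) we have $\Fr(W_i)=\Gamma\backslash\SO(4)$, the group $L$ is the image of $Z_+\times Z_-$, and the frames at $1$ are the image of the diagonal.
\end{proof}

\begin{lemma}\label{lem:sum}
For $k\geq2$, the map $\cP_2\to\pi_k(\Diff(Q))$ is an isomorphism, and the image of $\cP_1$ equals the image of the twists in $\cP_2$. For $k=1$, the group $\pi_1(\Diff(Q))$ is free abelian of finite rank and contains $\cP_1\times\cP_2$ with index at most $2$.
\end{lemma}

\begin{proof}
Use Proposition \ref{prop:known}(d), the equivalence $\Diff(S^2)\simeq\SO(3)$, and uniqueness of collars. They allow us to replace $\Diff(Q)$, in positive degrees, by the fiber product $\cH=\cH_1\times_{\SO(3)}\cH_2$. There are fibration sequences
\[
\cF_2\to\cH\to\cH_1\qquad\text{and}\qquad\cF_1\times\cF_2\to\cH\to\SO(3).
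\]
Since $W_1$ has boundary, Lemma \ref{lem:models} gives $\pi_j(\cH_1)=0$ for $j\geq2$, and $\pi_1(\cH_1)$ is $0$ or $\Z$. The first sequence then gives the isomorphism for $k\geq2$. It also shows that $\pi_1(\cH)$ is free abelian of finite rank, since $\pi_2(X_2)$ is.

For $k\geq2$, every element of $\cP_1$ is a twist, and the second sequence shows that $\tau_1(\alpha)+\tau_2(\alpha)$ is zero in $\pi_k(\cH)$. For $k=1$, the second sequence gives the last claim, because $\pi_2(\SO(3))=0$ and $\pi_1(\SO(3))=\Z/2\Z$.
\end{proof}

Families from $\cP_1\times\cP_2$ fix $S$ pointwise. So they lift to based families on $M$ and on $\widetilde M$ that fix every sphere over $S$ pointwise.

\subsection{The universal cover}
Regard $N=M/G$ as an orbifold. It is the connected sum of two closed orbifolds $O_i$, where $O_i$ is $W_i$ together with the adjacent components of the neighborhood of $C$. Capping off a component of the preimage of the $i$th side of $S$ gives a manifold cover of $O_i$. So the universal cover $U_i$ of $O_i$ is a manifold.

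Let $E_i$ be the deck group of $U_i$, with identity $e$. This is the relative fundamental group of \cite[\S3]{L1} for the $i$th summand. It is nontrivial: either $O_i$ has singular points, or $O_i=W_i$ is a closed manifold other than $S^3$. Put
\[
U_i^*=U_i-\bigcup_{\gamma\in E_i}\Int(\gamma D_i),\qquad S_\gamma=\del(\gamma D_i).
\]
The lifts of $S$ cut $\widetilde M$ into copies of $U_1^*$ and $U_2^*$, which we call \emph{pieces}. The dual graph is the Bass--Serre tree of $E_1*E_2$. It has no leaves, so both sides of each lift of $S$ are noncompact.

Call $W_i$ \emph{thin} if $|E_i|=2$. In that case $U_i=S^3$, and the involution is linear by \cite{Li,W69}. Thus $W_i$ is thin exactly when it is hyperelliptic or is $\RP^3$.

\begin{lemma}\label{lem:thin}
If $W_i$ is thin, then the lifting homomorphism $\cP_i\to\pi_k(\Diff(M))$ is zero for all $k\geq1$.
\end{lemma}

\begin{proof}
If $W_i=\RP^3$, then $F_+$ and $F_-$ are points and $\cP_i=0$. Suppose $W_i$ is hyperelliptic. Then the preimage in $M$ of the $i$th side of $S$ is a disjoint union of copies of $S^2\times I$. On each copy, lifting is induced by a map
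\[
S^2\simeq X_i\to B\Diff_\del(S^2\times I).
\]
By Proposition \ref{prop:known}(e), the second homotopy group of the target is $\pi_2(\SO(3))=0$. So this map is null-homotopic, and it induces zero in every degree.
\end{proof}

\subsection{Linking in a single piece}
Suppose $W_i$ is not thin. By a \emph{pair} we mean an ordered pair $(\gamma,\gamma')$ of distinct elements of $E_i-\{e\}$. For each pair, choose disjoint arcs in $U_i^*$: a framed arc $\ell$ from $S_e$ to $S_\gamma$, and an arc $c$ from $S_e$ to $S_{\gamma'}$. We take them to be vertical in a collar of the boundary. Their starting points on $S_e$, and the framing of $\ell$ there, are the same for all pairs. If $f_s$ is the lift to $U_i^*$ of a family representing $y\in\cP_i$, define
\[
\delta_{\gamma,\gamma'}(y)=\big[(s,t)\mapsto\phi_\ell(f_s(c(t)))\big]\in\pi_{k+1}(S^2).
\]
Since $f_s$ fixes $\del U_i^*$ pointwise, this is a well-defined homomorphism.

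\begin{proposition}\label{prop:local}
Suppose $W_i$ is not thin.
\begin{enumerate}[label=(\alph*)]
\item For every pair, $\delta_{\gamma,\gamma'}\circ\tau_i$ is injective.
\item In case (III), if $F_+$ is not a point, then for some pair $\delta_{\gamma,\gamma'}$ is injective on $\pi_{k+1}(F_+)$ and zero on $\pi_{k+1}(F_-)$. The same holds with the signs exchanged.
\item If $\delta_{\gamma,\gamma'}(y)=0$ for every pair, then $y=0$.
\item If $k=1$, then $\delta_{\gamma',\gamma}=-\delta_{\gamma,\gamma'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A twist lifts to twists in the collars of all the spheres $S_\gamma$. Only the collar of $S_e$ meets both $c$ and the tube around $\ell$. In that collar, $\phi_\ell$ is the projection to $S_e$ followed by a map of degree $\pm1$. So up to an automorphism of $\pi_{k+1}(S^2)$, the composite $\delta_{\gamma,\gamma'}\circ\tau_i$ is induced by the orbit map $\SO(3)\to S^2$. This is an isomorphism for $k\geq2$, and $\pi_2(\SO(3))=0$. This proves (a). It also proves (c) and (d) in case (I), where every class is a twist. We treat cases (II) and (III) in three steps.

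\smallskip
\emph{Step 1: a formula for $\delta_{\gamma,\gamma'}$.}
In both cases $U_i=S^3$ and $E_i\leq\SO(4)$. In case (III) this is clear. In case (II), the branch meridian is nontrivial in $\pi_1(W_i)=\Z$, so $E_i$ is finite cyclic. The rotation action on $W_i$ extends over $O_i$ and lifts to a torus action on $U_i$, which is a simply connected union of two invariant solid tori. Thus $U_i$ is the unit sphere in $\mathbb C^2$, the group $E_i$ lies in the diagonal torus, and the preimage of the core of $W_i$ is a coordinate circle.

Take $D_i$ to be a small round ball centered at $x_0\in S^3$. In case (II) we choose $x_0$ on that coordinate circle, and in case (III) we take $x_0=1$. A point of $X_i$ is represented by an isometry $g$ of $S^3$, which fixes $x_0$ in case (II).

Over this point, the bundle in the proof of Lemma \ref{lem:models} lifts to $S^3$ with the parametrized balls $\gamma gD_i$ removed. Applying $g^{-1}$ turns these into the balls $g^{-1}\gamma gD_i$. The ball indexed by $e$ is now fixed. Hence the lifted families are obtained by pushing the remaining balls around inside $B=S^3-\Int(D_i)$, following this family of configurations.

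Identify $B$ with a ball in $\R^3$ by stereographic projection from $x_0$. Define $d_{\gamma,\gamma'}:X_i\to S^2$ by letting $d_{\gamma,\gamma'}(g)$ be the unit vector pointing from $g^{-1}\gamma gx_0$ to $g^{-1}\gamma'gx_0$. We claim that
\begin{equation}\label{eq:direction}
\delta_{\gamma,\gamma'}=\ep\circ(d_{\gamma,\gamma'})_*,
\end{equation}
where $\ep$ is an automorphism of $\pi_{k+1}(S^2)$ that does not depend on the pair.

To see this, fill in all the balls in $B$ except those indexed by $\gamma$ and $\gamma'$. This does not change the class $\delta_{\gamma,\gamma'}$, which therefore factors through $\pi_{k+1}$ of the space of two parametrized balls in $B$. That space is equivalent to $S^2\times\SO(3)\times\SO(3)$, where the first coordinate is the direction from the first ball to the second.

The two $\SO(3)$ factors give twists about $S_\gamma$ and $S_{\gamma'}$. They contribute zero, because neither collar meets both $c$ and the tube. The $S^2$ factor pushes $\gamma'D_i$ around in $B-\gamma D_i\simeq S^2$. By Lemma \ref{lem:push}, it contributes $\pm(\phi_\ell)_*$. The degree of $\phi_\ell$ on $B-\gamma D_i$ is its degree on $\del B=S_e$, which is $\pm1$ and is the same for all pairs. This proves \eqref{eq:direction}.

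Exchanging $\gamma$ and $\gamma'$ composes $d_{\gamma,\gamma'}$ with the antipodal map, which has degree $-1$. This proves (d).

\smallskip
\emph{Step 2: the solid torus.}
All the points $g^{-1}\gamma x_0$ lie on one great circle through $x_0$. Under stereographic projection, this circle becomes a line through the origin whose direction is the point of $X_i=S^2$ represented by $g$. So $d_{\gamma,\gamma'}$ is the identity or the antipodal map, and (c) follows.

\smallskip
\emph{Step 3: the spherical case.}
It remains to prove (b), which implies (c) in case (III). Suppose $F_+$ is not a point. Then $\Gamma$ contains an element $\gamma_0$ represented by $(a,b)$ with $a\neq\pm1$. Let $\Delta=\langle\gamma_0\rangle\leq\Gamma$. Write $a=\exp(\theta v_0)$ and $b=\exp(\omega w_0)$, where $v_0$ and $w_0$ are unit imaginary quaternions. Then $v_0$ commutes with $Z_+$. We may choose $w_0$ to commute with $Z_-$, unless $Z_-=S^3$.

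For $g=(g_+,g_-)$, put $v=g_+^{-1}v_0g_+$ and $w=g_-^{-1}w_0g_-$. Then
\[
g^{-1}\gamma_0^{\,j}g\cdot1=\exp(j\theta v)\exp(-j\omega w).
\]
So for a pair in $\Delta$, the map $d_{\gamma,\gamma'}$ factors as
\[
F_+\times F_-\xrightarrow{\ q_+\times q_-\ }S^2\times S^2\xrightarrow{\ d\ }S^2,
\]
where $q_+(g_+)=v$ and $q_-(g_-)=w$. If $Z_-=S^3$, then $b=\pm1$, so $d$ does not depend on $w$ and we take $q_-$ to be constant. The map $q_+$ is a homeomorphism or the Hopf map, so it is injective on $\pi_{k+1}$.

We now compute the bidegree $(m_+,m_-)$ of $d$. Let $\chi_1,\chi_2:\Delta\to S^1$ be the characters that send $\gamma_0$ to the rotations through $\theta-\omega$ and $\theta+\omega$. These are the rotation angles of $\gamma_0$ on $\R^4$. Both characters are injective, because $\Delta$ acts freely on $S^3$.

When $w=v$, the orbit of $1$ lies on the circle $\{\exp(tv)\}$, at the positions given by $\chi_1$. When $w=-v$, it lies on the same circle, at the positions given by $\chi_2$. This circle projects to the line $\R v$. Therefore
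\[
d(v,v)=\ep_1v,\qquad d(v,-v)=\ep_2v,
\]
where the sign $\ep_j$ records the cyclic order of $1,\chi_j(\gamma),\chi_j(\gamma')$. Taking degrees gives $m_++m_-=\ep_1$ and $m_+-m_-=\ep_2$.

Suppose that no pair in $\Delta$ has $\ep_1=\ep_2$. Then the injective characters $\chi_1^{-1}$ and $\chi_2$ induce the same cyclic order on $\Delta$, so they are equal. This gives $2\theta\in2\pi\Z$, contradicting $a\neq\pm1$. So some pair has $\ep_1=\ep_2$, and hence $(m_+,m_-)=(\pm1,0)$. By \eqref{eq:direction}, this pair has the property required in (b). The argument for $F_-$ is symmetric.
\end{proof}

\subsection{Linking across two pieces}
The classes $\delta_{\gamma,\gamma'}$ are defined relative to the spheres over $S$, and a null-homotopy in $\Diff(M)$ need not respect those spheres. To get an obstruction, we add two such classes. A superscript on $\delta$ indicates the summand.

\begin{lemma}\label{lem:global}
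Suppose $(y_1,y_2)\in\cP_1\times\cP_2$ lifts to zero in $\pi_k(\Diff(M))$. In each case below there are automorphisms $\ep,\ep'$ of $\pi_{k+1}(S^2)$ such that the equation holds for all pairs $(\gamma,\gamma')$ and $(\eta,\eta')$.
\begin{enumerate}[label=(\alph*)]
\item If neither summand is thin, then $\ep\,\delta^1_{\gamma,\gamma'}(y_1)+\ep'\delta^2_{\eta,\eta'}(y_2)=0$.
\item If $W_i$ is not thin, and the other summand $W_j$ is thin with $y_j=0$, then $\ep\,\delta^i_{\gamma,\gamma'}(y_i)+\ep'\delta^i_{\eta,\eta'}(y_i)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), take two adjacent pieces of $\widetilde M$. In case (b), take the two pieces adjacent to a thin piece $S^2\times I$. Identify each of the two pieces with the appropriate $U_i^*$ so that the sphere facing the other piece is $S_e$.

Place the arcs for $(\gamma,\gamma')$ in the first piece and the arcs for $(\eta,\eta')$ in the second. Join the two arcs $\ell$, and join the two arcs $c$, by disjoint arcs across a collar of the common sphere in case (a) and across the thin piece in case (b). We may assume that the family is the identity on this connecting region. To match the arcs, we reverse the direction of one $c$ and possibly reflect the framing of one $\ell$. These changes do not depend on the pairs, and they account for $\ep$ and $\ep'$.

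The joined arcs end on four distinct spheres. Continue them to infinity in the four disjoint noncompact regions behind these spheres. This gives proper lines $\ell$ and $c$ such that $(\phi_\ell,c)$ is a test pair.

The lifted family preserves each piece and each of the four regions. No such region meets both $c$ and the tube around $\ell$. Hence $\lk_{\phi_\ell,c}$ is the sum of the contributions of the two chosen pieces, which is the left side of the equation. It vanishes by Lemma \ref{lem:lk}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By Lemma \ref{lem:exterior}, we may view $K_k$ as a subgroup of $\pi_k(\Diff(Q))$.

\smallskip
\emph{The case $k=1$.}
Let $(y_1,y_2)\in K_1\cap(\cP_1\times\cP_2)$. By Lemma \ref{lem:thin}, we may subtract the components belonging to thin summands and stay in $K_1$.

Suppose $W_i$ is not thin. Apply Lemma \ref{lem:global} twice, the second time reversing the order of one pair used for $W_i$. By Proposition \ref{prop:local}(d), subtracting the two equations gives $2\delta^i_{\gamma,\gamma'}(y_i)=0$ in $\pi_2(S^2)=\Z$. This holds for every pair, so $y_i=0$ by Proposition \ref{prop:local}(c).

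Thus $K_1\cap(\cP_1\times\cP_2)$ is the product of the groups $\cP_i$ for the thin summands. A hyperelliptic summand contributes $\pi_2(S^2)=\Z$, and $\RP^3$ contributes $0$. By Lemma \ref{lem:sum}, $K_1$ is free abelian and contains this product with finite index. So $K_1\cong\Z^u$.

\smallskip
\emph{The case $k\geq2$.}
Use Lemma \ref{lem:sum} to identify $\pi_k(\Diff(Q))$ with $\cP_2$. There are three possibilities.

If neither summand is thin, apply Lemma \ref{lem:global}(a) with $y_1=0$. Proposition \ref{prop:local}(c) then gives $K_k=0$.

If $W_2$ is thin, then $K_k=\cP_2$ by Lemma \ref{lem:thin}. This is $0$ if $W_2=\RP^3$, and it is $\pi_{k+1}(S^2)\cong\pi_{k+1}(S^3)$ if $W_2$ is hyperelliptic.

Finally, suppose $W_1$ is thin and $W_2$ is not. Since $W_1$ has boundary, it is hyperelliptic. By Lemmas \ref{lem:sum} and \ref{lem:thin}, $K_k$ contains all the twists. By Proposition \ref{prop:local}(a), they form a group isomorphic to $\pi_{k+1}(\SO(3))\cong\pi_{k+1}(S^3)$. We claim that $K_k$ contains nothing else.

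By Lemma \ref{lem:models}, every element of $\cP_2$ is a twist unless we are in case (III) and neither of $F_\pm$ is a point. In that case, let $y=(y_+,y_-)\in K_k$. The map $S^3\to F_-$ is onto on $\pi_{k+1}$, so after subtracting a twist we may assume $y_-=0$. Using Proposition \ref{prop:local}(b), choose a pair $(\gamma,\gamma')$ that detects $\pi_{k+1}(F_+)$ and a pair $(\eta,\eta')$ that annihilates it. Lemma \ref{lem:global}(b) gives $\delta^2_{\gamma,\gamma'}(y)=0$, and hence $y_+=0$. This proves the claim and the theorem. \qed

\section{The irreducible case}\label{sec:C}

In this section we prove Theorem \ref{thm:C}. We use the classification of circle actions on closed oriented $3$-manifolds up to equivariant diffeomorphism \cite{Ra,Or}.

\subsection{Circle actions}

\begin{lemma}\label{lem:circle}
A circle subgroup of $\Diff(M)$ has finite order in $\pi_1(\Diff(M))$ if and only if it lies in a compact connected semisimple Lie subgroup of $\Diff(M)$. In that case $M$ is $S^1\times S^2$, $\RP^3\#\RP^3$, or the quotient of $S^3$ by a finite group of unit quaternions.
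\end{lemma}

\begin{proof}
A compact semisimple group has finite fundamental group, which gives one implication. Conversely, suppose the class $\zeta$ of the circle has finite order. Let $\Sigma=M/S^1$. This is an orientable $2$-orbifold whose cone points are the exceptional orbits and whose boundary is the image of the fixed set.

First suppose $\pi_1(M)$ is finite. Then the circle acts isometrically for some spherical metric. Indeed, if $\Sigma$ is a disk with at most one cone point or a sphere with at most two, the action is part of the standard torus action on a lens space or on $S^3$. Otherwise $\Sigma$ is a spherical orbifold with three cone points, and the Seifert fibration is geometric \cite[\S5]{Sc}.

By Proposition \ref{prop:known}(c), $\zeta$ has finite order in $\pi_1(L)$, where $L=\Isom_0(M)$. So the circle maps trivially to the torus $L/[L,L]$, and it lies in the semisimple group $[L,L]$. In particular $L$ is nonabelian. In the notation of Section \ref{sec:B}, one of $Z_\pm$ is then $S^3$, which means that $\pi_1(M)$ acts on $S^3$ by quaternion multiplication on one side.

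Now suppose $\pi_1(M)$ is infinite. If the action had no fixed points, then $M$ would be Seifert fibered, and a regular orbit would have infinite order in $\pi_1(M)$ \cite[Lem~3.2]{Sc}. Evaluation at a point would show that $\zeta$ has infinite order. So there are fixed points. Then $\del\Sigma\neq\varnothing$ and $\pi_1(M)\cong\pi_1^{\mathrm{orb}}(\Sigma)$, and hence $\chi(\Sigma)\leq0$.

If $\chi(\Sigma)=0$, then $\Sigma$ is an annulus or a disk with two cone points of order $2$. The action is the rotation of the $2$-spheres in $S^1\times S^2$ or in $\RP^3\#\RP^3$, and it extends to $\SO(3)$.

It remains to rule out $\chi(\Sigma)<0$. In this case give $\Sigma$ a hyperbolic metric with geodesic boundary. The action lifts to a circle action on $\widetilde M$ that commutes with the deck group. Its orbit space is the universal cover $\widetilde\Sigma$, and it is free over the interior of $\widetilde\Sigma$.

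The limit set of $\widetilde\Sigma$ is a Cantor set, so there are two complete geodesics in $\widetilde\Sigma$ that cross transversely. They have four distinct endpoints and lie in the interior. Lift them to disjoint lines $c$ and $\ell$ in $\widetilde M$. The projection $\widetilde M\to\widetilde\Sigma$ is a quasi-isometry, so $(\phi_\ell,c)$ is a test pair. The annulus swept out by $c$ meets $\ell$ transversely in exactly one point. Hence $\lk_{\phi_\ell,c}(\zeta)=\pm1\in\pi_2(S^2)$. By Lemma \ref{lem:lk}, $\zeta$ has infinite order, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
By Proposition \ref{prop:known}(a), $\Diff_0(N^\circ)$ is equivalent to a torus subgroup $T$ of dimension at most $2$. Lemma \ref{lem:exterior} shows that $\pi_k(\Diff_G(M))=0$ for $k\geq2$, and that $\pi_1(\Diff_G(M))$ is a finite-index subgroup of $\pi_1(T)$. This proves the first assertion.

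If $T$ is trivial, then $K_1=0$. Otherwise $N^\circ$ is Seifert fibered. After conjugating $T$, we may assume that it acts on each boundary torus by rotations. Each element of $\pi_1(\Diff_G(M))$ is then represented by a homomorphism $S^1\to T$ which lifts to an action on $M^\circ$ commuting with $G$, and this action extends over $V$. So every nonzero element is a multiple of the class of a circle subgroup of $\Diff_G(M)$. If $K_1\neq0$, such a circle has finite order in $\pi_1(\Diff(M))$, and Lemma \ref{lem:circle} applies to it.

Conversely, suppose a circle subgroup of $\Diff_G(M)$ lies in a compact connected semisimple subgroup of $\Diff(M)$. Then a positive multiple of its class lies in $K_1$, and we must check that this multiple is nonzero. The circle preserves $p^{-1}(C)$, so we may choose $V$ to be invariant, with the circle acting on it by rotations. It acts nontrivially on each boundary torus, so its class has infinite order in $\pi_1(\Diff(\del N^\circ))$. By Lemma \ref{lem:exterior}, it has infinite order in $\pi_1(\Diff_G(M))$. Hence $K_1\neq0$. \qed

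\begin{thebibliography}{HKMR12}

\bibitem[BK19]{BK1} R.~Bamler and B.~Kleiner, \emph{Ricci flow and contractibility of spaces of metrics}, arXiv:1909.08710.

\bibitem[BK21]{BK2} R.~Bamler and B.~Kleiner, \emph{Diffeomorphism groups of prime $3$-manifolds}, arXiv:2108.03302.

\bibitem[BH73]{BH} J.~Birman and H.~Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. 97 (1973).

\bibitem[BBS24]{BBS} R.~Boyd, C.~Bregman and J.~Steinebrunner, \emph{Moduli spaces of $3$-manifolds with boundary are finite}, arXiv:2404.12748.

\bibitem[EE69]{EE} C.~Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969).

\bibitem[Gab01]{Ga} D.~Gabai, \emph{The Smale conjecture for hyperbolic $3$-manifolds}, J. Differential Geom. 58 (2001).

\bibitem[Hat76]{H76} A.~Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds}, Topology 15 (1976).

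\bibitem[Hat81]{H81} A.~Hatcher, \emph{On the diffeomorphism group of $S^1\times S^2$}, Proc. Amer. Math. Soc. 83 (1981).

\bibitem[Hat83]{H83} A.~Hatcher, \emph{A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$}, Ann. of Math. 117 (1983).

\bibitem[Hil55]{Hi} P.~Hilton, \emph{On the homotopy groups of the union of spheres}, J. London Math. Soc. 30 (1955).

\bibitem[HKMR12]{HKMR} S.~Hong, J.~Kalliongis, D.~McCullough and J.~H.~Rubinstein, \emph{Diffeomorphisms of elliptic $3$-manifolds}, Lecture Notes in Math. 2055, Springer, 2012.

\bibitem[Iva76]{Iv} N.~V.~Ivanov, \emph{Groups of diffeomorphisms of Waldhausen manifolds}, Zap. Nauchn. Sem. LOMI 66 (1976).

\bibitem[IMW16]{IMW} S.~O.~Ivanov, R.~Mikhailov and J.~Wu, \emph{On nontriviality of certain homotopy groups of spheres}, Homology Homotopy Appl. 18 (2016).

\bibitem[KM96]{KM} J.~Kalliongis and D.~McCullough, \emph{Isotopies of $3$-manifolds}, Topology Appl. 71 (1996).

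\bibitem[Liv60]{Li} G.~R.~Livesay, \emph{Fixed point free involutions on the $3$-sphere}, Ann. of Math. 72 (1960).

\bibitem[Luc24]{L1} T.~Lucas, \emph{Birman--Hilden theory for $3$-manifolds}, arXiv:2408.07798.

\bibitem[Luc25]{L2} T.~Lucas, \emph{Isotopy versus equivariant isotopy in dimensions three and higher}, arXiv:2508.11104.

\bibitem[MH75]{MH} C.~Maclachlan and W.~Harvey, \emph{On mapping-class groups and Teichm\"uller spaces}, Proc. London Math. Soc. 30 (1975).

\bibitem[MW21]{MW} D.~Margalit and R.~Winarski, \emph{Braid groups and mapping class groups: the Birman--Hilden theory}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem[McC81]{Mc} D.~McCullough, \emph{Homotopy groups of the space of self-homotopy-equivalences}, Trans. Amer. Math. Soc. 264 (1981).

\bibitem[MS13]{MS} D.~McCullough and T.~Soma, \emph{The Smale conjecture for Seifert fibered spaces with hyperbolic base orbifold}, J. Differential Geom. 93 (2013).

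\bibitem[Orl72]{Or} P.~Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. 291, Springer, 1972.

\bibitem[Ray68]{Ra} F.~Raymond, \emph{Classification of the actions of the circle on $3$-manifolds}, Trans. Amer. Math. Soc. 131 (1968).

\bibitem[Sco83]{Sc} P.~Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983).

\bibitem[Wal67]{W67} F.~Waldhausen, \emph{Gruppen mit Zentrum und $3$-Mannigfaltigkeiten}, Topology 6 (1967).

\bibitem[Wal69]{W69} F.~Waldhausen, \emph{\"Uber Involutionen der $3$-Sph\"are}, Topology 8 (1969).

\end{thebibliography}

\end{document}
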